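\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Fractal circular maximal function]{A linear proof of the endpoint estimate for the fractal circular maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Roncal, Zhang and Zhao proved the restricted weak type endpoint estimate for the circular maximal function over dilation sets of bounded Assouad characteristic. Their proof depends on the bilinear restriction theorem for the cone. We give a short self-contained proof which needs only a $TT^*$ argument and an $L^2$ estimate on light cones, the latter obtained by integration by parts. The argument works in all dimensions. It also gives their local smoothing theorem over fractal sets of times, together with a restricted weak type bound at the end of its range.
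\end{abstract}

\maketitle

\section{Introduction}

For $d\ge2$ and a nonempty set $E\subset[1,2]$, the spherical means and their maximal function over $E$ are
\[
A_tf(x)=\int_{\Sph}f(x-ty)\,d\sigma(y),\qquad M_Ef(x)=\sup_{t\in E}|A_tf(x)|,
\]
with $\sigma$ the rotation invariant probability measure on $\Sph$. The $L^p$ theory of such operators begins with Stein \cite{St} for $d\ge3$ and Bourgain \cite{B86} for $d=2$. For $E=[1,2]$, Schlag \cite{S} and Schlag--Sogge \cite{SS} found the range of $L^p$--$L^q$ boundedness up to its boundary, and Lee \cite{L} obtained endpoint estimates. For general $E$, the $L^p$ bounds are governed by the Minkowski dimension of $E$ \cite{SWW}. The $L^p$--$L^q$ bounds also involve its Assouad dimension, as was shown by Anderson--Hughes--Roos--Seeger \cite{AHRS} and Roos--Seeger \cite{RS}.

\subsection*{The endpoint estimate}
Write $\mathcal N(E,\delta)$ for the least number of open intervals of length $\delta$ which cover $E$. For $0<\alpha\le1$, the $\alpha$-Assouad characteristic of $E$ is
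\[
\cA^\alpha(E)=\sup_{0<\delta<1}\ \sup_{I\subset[1,2],\ |I|\ge\delta}\Big(\frac{\delta}{|I|}\Big)^{\alpha}\mathcal N(E\cap I,\delta),
\]
where $I$ runs over intervals. The vertex of the type set which depends on $\alpha$ is $Q_{4,\alpha}=(1/p_\alpha,1/q_\alpha)$, where
\[
q_\alpha=d+1+\frac{2\alpha}{d-1},\qquad p_\alpha=\frac{q_\alpha}d .
\]
In the plane, $q_\alpha=2\alpha+3$ and $p_\alpha=(2\alpha+3)/2$.

\begin{thm}\label{endpoint}
Let $d\ge2$, $0<\alpha\le1$, and $\cA^\alpha(E)<\infty$. Then $M_E$ is of restricted weak type $(p_\alpha,q_\alpha)$. More precisely, for all measurable $F\subset\R^d$ and $\lambda>0$,
\[
|\{M_E\chi_F>\lambda\}|\le C_{d,\alpha}\,\cA^\alpha(E)\,\lambda^{-q_\alpha}|F|^d .
\]
\end{thm}

The restricted weak type bound was proved in \cite{AHRS} for $d\ge3$, and for $d=2$ with $\alpha<1/2$. The planar case $\alpha\ge1/2$ was posed as a problem in \cite{RS} and settled by Lee, Roncal, Zhang and Zhao \cite[Theorem 1.2]{LRZZ}. Their proof follows \cite{L}. It starts from the bilinear cone restriction theorem of Wolff \cite{W} and Tao \cite{T}, and proceeds through Lorentz rescaling, a Whitney decomposition of pairs of directions, and bilinear interpolation. More recently, Lee and Zhao \cite{LZ} proved the strong type estimate for $E=[1,2]$, again from Tao's theorem and, in the plane, with the help of decoupling. We do not consider the strong type here.

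The purpose of this note is to prove Theorem \ref{endpoint} with none of these tools, by one argument for all $d$ and $\alpha$. Apart from textbook facts on Lorentz spaces, the only result we quote is the asymptotic expansion of $\widehat\sigma$.

\subsection*{Local smoothing over fractal sets of times}
Fix a real-valued $\beta\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}r)=1$ for $r>0$, and put $\varphi(r)=1-\sum_{j\ge1}\beta(2^{-j}r)$ for $r\ge0$. Let $P_0$ and $P_j$, $j\ge1$, be the Fourier multipliers with symbols $\varphi(|\xi|)$ and $\beta(2^{-j}|\xi|)$. Let $E_j$ be a maximal $2^{-j}$-separated subset of $E$. We use throughout the exponents
\begin{equation}\label{exponents}
\kappa=\frac{d-1}2,\qquad \gamma=\frac{\alpha}{\kappa+\alpha},\qquad q_*=2+\gamma+\frac\alpha\kappa .
\end{equation}

\begin{thm}\label{smoothing}
Let $d\ge2$, $0<\alpha\le1$, and $\cA^\alpha(E)<\infty$. If $q>q_*$ and
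\begin{equation}\label{line}
(d-1)\Big(1-\frac1p\Big)=\frac{d-1+2\alpha}q,
\end{equation}
then, for $j\ge1$,
\[
\Big(\sum_{t\in E_j}\|e^{it\sqrt{-\Delta}}P_jf\|_q^q\Big)^{1/q}\le C_{d,\alpha,q}\,\cA^\alpha(E)^{1/q}\,2^{j(\frac{d-1}2+\frac1p-\frac dq)}\|f\|_p .
\]
For $q=q_*$ the same bound holds from $L^{p,1}(\R^d)$ to $L^{q,\infty}(\R^d\times E_j)$.
\end{thm}

Since $q_*=\frac{2(d-1+2\alpha)^2-4\alpha^2}{(d-1)(d-1+2\alpha)}$, the first assertion is \cite[Theorem 1.4]{LRZZ}. It is proved there by induction on scales and $\epsilon$-removal, and it improves on \cite{BRRS,Wh}. That proof does not give the case $q=q_*$ or the dependence on $\cA^\alpha(E)$.

\subsection*{The argument and its sources}
We estimate the set $X$ on which a wave with bounded initial data is large, by testing $TT^*$ on $X$. Nearby times are handled by conservation of energy. For distant times the kernel is small and is concentrated near a light cone. The usual argument keeps only the first of these two facts. We keep both, so that we need only the size of $X$ \emph{on a light cone}. This is an easier problem. The part of the wave which travels almost along the cone is small because the data are bounded, and the rest crosses the cone and obeys an $L^2$ estimate on it.

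The separate ingredients have well known precedents. The splitting of $TT^*$ goes back to Tomas \cite{To}, and I know its level set form from Bourgain \cite{B93}. For fractal sets of times, $TT^*$ was used in \cite{AHRS,BRRS,Wh}. The $L^2$ bound in Lemma \ref{flux} is a version, for small angles and discrete times, of the energy estimate on cones of the opposite colour in Tao's paper \cite{T}. The bound \eqref{L1} is due to Seeger--Sogge--Stein \cite{SSS}. Treating tangent circles separately from the others is the basis of Bourgain's proof \cite{B86}; see also \cite{GH}. The sums over angles and over frequencies use Bourgain's device from \cite{B85}, and the reduction to discrete times follows \cite{LRZZ}. What I believe to be new is the use of the cone estimate inside the $TT^*$ argument, in place of bilinear restriction.

\subsubsection*{Organization}
Section \ref{sec:level} states a level set estimate, deduces Theorem \ref{endpoint} from it, and then proves it. Section \ref{sec:smoothing} derives Theorem \ref{smoothing} from the same estimate. Implicit constants do not depend on the set of times or on the frequency.

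\section{Level set estimates over discrete sets of times}\label{sec:level}

We work at unit frequency, with the operator
\[
Ug(x,t)=U_tg(x)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|)}\beta(|\xi|)\widehat g(\xi)\,d\xi .
\]
Let $N\ge1$, and let $T\subset[N,2N]$ be a finite set such that
\begin{equation}\label{count}
\#(T\cap I)\le\cA|I|^\alpha\quad\text{for every interval $I$ with }|I|\ge1 .
\end{equation}
Denote by $\mu$ the product of Lebesgue measure on $\R^d$ and counting measure on $T$.

The example we need is $N=2^j$, $T=NE_j$, $\cA=\cA^\alpha(E)\ge1$. Here \eqref{count} holds because an open interval of length $2^{-j}$ contains at most one point of $E_j$.

\begin{prop}\label{level}
Assume \eqref{count}. If $g\in L^2(\R^d)$ and $|g|\le1$, then for all $\lambda>0$,
\[
\mu\{|Ug|>\lambda\}\lesssim\cA\,N^{\alpha\gamma}\lambda^{-q_*}\|g\|_2^{2+2\gamma}.
\]
\end{prop}

We recall (see \cite[Theorem 1.2.1]{So}) that
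\begin{equation}\label{bessel}
\widehat\sigma(\xi)=\sum_\pm e^{\pm i|\xi|}a_\pm(|\xi|),\qquad |a_\pm^{(k)}(r)|\lesssim_k(1+r)^{-\kappa-k}\quad(r\ge0,\ k\ge0).
\end{equation}
For a function $b$ on $\Sph$, let
\[
K_b(x,t)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|)}b(\xi/|\xi|)\rho(|\xi|)\,d\xi ,
\]
where $\rho$ is either $\beta$ or $\beta^2$. All our bounds hold for both choices. With $b=1$, these are the convolution kernels of $U_t$ and of $U_{t+t'}U_{t'}^*$.

By polar coordinates and \eqref{bessel}, $K_1(x,t)$ is a constant multiple of
\[
\sum_\pm\int e^{ir(t\pm|x|)}a_\pm(r|x|)\rho(r)r^{d-1}\,dr .
\]
Integration by parts bounds this by $C_M(1+|x|)^{-\kappa}(1+||x|-|t||)^{-M}$ for every $M$. As $1+|t|\le(1+|x|)(1+||x|-|t||)$, we get
\begin{equation}\label{disp}
|K_1(x,t)|\lesssim(1+|t|)^{-\kappa}\big(1+\big||x|-|t|\big|\big)^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{endpoint}}
It is enough to show that
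\begin{equation}\label{goal}
|\{M_Ef>\lambda\}|\lesssim\cA\,\lambda^{-q_\alpha}\|f\|_1^d\qquad\text{for }f\in C_c^\infty(\R^d),\ 0\le f\le1,
\end{equation}
where $\cA=\cA^\alpha(E)$. Indeed, monotone convergence then gives the theorem for open $F$, and outer regularity gives it for all $F$.

Put $M_jf=\sup_{t\in E}|A_tP_jf|$, so that $M_Ef\le\sum_{j\ge0}M_jf$, and let $w(x)=(1+|x|)^{-d-1}$. The symbols $\widehat\sigma(t\xi)\varphi(|\xi|)$, $t\in[1,2]$, form a bounded subset of $C_c^\infty$, so $M_0f\lesssim w*f$. By Young's inequality,
\[
\|M_0f\|_{q_\alpha}^{q_\alpha}\lesssim\|f\|_{p_\alpha}^{q_\alpha}\le\|f\|_1^d .
\]
Thus it remains to prove \eqref{goal} for $\sum_{j\ge1}M_jf$.

Fix $j\ge1$, and let $N=2^j$, $T=NE_j$, and $g=f(\cdot/N)$. Given $t\in E$, choose $t'\in T$ with $|Nt-t'|\le1$. Let $\tilde\beta\in C_c^\infty((0,\infty))$ equal $1$ on $\supp\beta$. By \eqref{bessel},
\[
\widehat\sigma(Nt\xi)\beta(|\xi|)=N^{-\kappa}\sum_\pm m_\pm(\xi)e^{\pm it'|\xi|}\beta(|\xi|),
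\]
where the functions
\[
m_\pm(\xi)=N^\kappa a_\pm(Nt|\xi|)e^{\pm i(Nt-t')|\xi|}\tilde\beta(|\xi|)
\]
again lie in a bounded subset of $C_c^\infty$. Since $g$ is real, $U_{-t'}g=\overline{U_{t'}g}$. Therefore
\[
M_jf(x/N)\lesssim N^{-\kappa}(w*G)(x),\qquad G=\max_{t'\in T}|U_{t'}g| .
\]

Note that $\|g\|_2^2\le\|g\|_1=N^d\|f\|_1$. By \eqref{disp} we have $G\lesssim N^{-\kappa}\|g\|_1$, and so
\begin{equation}\label{low}
\|M_jf\|_\infty\lesssim N\|f\|_1 .
\end{equation}
On the other hand, $|\{G>\lambda\}|\le\mu\{|Ug|>\lambda\}$. Since $q_*>1$, the space $L^{q_*,\infty}$ has an equivalent translation invariant norm, and convolution with $w$ is bounded on it. Hence Proposition \ref{level} gives
\begin{equation}\label{high}
\|M_jf\|_{q_*,\infty}^{q_*}\lesssim N^{-d-\kappa q_*}\cA N^{\alpha\gamma}(N^d\|f\|_1)^{1+\gamma}=\cA\,N^{\gamma+1-d}\|f\|_1^{1+\gamma}.
\end{equation}
Here we used the following consequence of \eqref{exponents}:
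\begin{equation}\label{identity}
\kappa q_*=2\kappa(1+\gamma)+\alpha\gamma .
\end{equation}

Let $N_0=c\lambda/\|f\|_1$ with a small constant $c>0$. By \eqref{low}, the terms with $2\le2^j\le N_0$, if there are any, add up to at most $\lambda/2$. Since $\gamma+1-d<0$, the other terms can be summed in $L^{q_*,\infty}$ by \eqref{high}. We obtain
\[
\Big|\Big\{\sum_{j\ge1}M_jf>\lambda\Big\}\Big|\lesssim\cA\,\lambda^{-q_*}N_0^{\gamma+1-d}\|f\|_1^{1+\gamma}\sim\cA\,\lambda^{-(q_*-\gamma+d-1)}\|f\|_1^d .
\]
Finally, $q_*-\gamma+d-1=q_\alpha$, which proves \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{level}}
The proof consists of a routine kernel bound, an estimate on light cones, and the $TT^*$ argument.

\subsubsection*{Kernels of sectors}
For $0<\theta\le4$, call a function $b$ on $\Sph$ a \emph{$\theta$-bump} if it is supported in a cap of radius $O(\theta)$ and its derivatives of order $k$ are $O_k(\theta^{-k})$ for all $k\ge0$. Given $(x,t)\in\R^{d+1}$ and $\eta\in\Sph$, set
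\begin{equation}\label{VD}
V=x+t\eta,\qquad D=1+|V\cdot\eta|+\theta|V| .
\end{equation}
We write $d\eta$ or $d\omega$ for surface measure on $\Sph$.

\begin{lem}\label{kernel}
Let $b$ be a $\theta$-bump. If $\theta^2|t|\lesssim D$ for all $\eta\in\supp b$, then for every $M$,
\[
|K_b(x,t)|\lesssim_M\int_{\supp b}D^{-M}\,d\eta .
\]
\end{lem}

\begin{proof}
After a fixed partition of unity and a rotation, $\supp b$ is parametrized by $\eta=(\theta v,\sqrt{1-\theta^2|v|^2})$ with $|v|\lesssim1$ and $|\theta v|\le1/2$. Put $\xi=r\eta$. Then
\[
K_b(x,t)=\theta^{d-1}\iint e^{i\Phi}a\,dr\,dv,\qquad\Phi=r(x\cdot\eta+t),
\]
where $r\sim1$ on $\supp a$ and $a$ has bounded derivatives of all orders. We have $\partial_r\Phi=V\cdot\eta$ and $|\nabla_v\Phi|\sim\theta|V-(V\cdot\eta)\eta|$, so $1+|\nabla\Phi|\sim D$.

All higher derivatives of $\Phi$ are $O(D)$ on $\supp a$. Indeed, $\Phi$ is linear in $r$, and a derivative of order at least two in $v$ is bounded by a multiple of $\theta^2|x|\le\theta^2|V|+\theta^2|t|\lesssim D$. Thus the coefficients of the operator
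\[
(1+|\nabla\Phi|^2)^{-1}(1-i\nabla\Phi\cdot\nabla)
\]
are $O(D^{-1})$ on $\supp a$, together with all their derivatives. This operator fixes $e^{i\Phi}$, and $M$ integrations by parts finish the proof.
\end{proof}

It follows that every $\theta$-bump $b$ with $\theta\ge N^{-1/2}$ satisfies
\begin{equation}\label{L1}
\|K_b(\cdot,t)\|_{L^1(\R^d)}\lesssim(\theta^2N)^\kappa,\qquad|t|\le2N .
\end{equation}
If $\theta=N^{-1/2}$, the hypothesis of the lemma is automatic, and \eqref{L1} holds because $\int D^{-d-1}dx\lesssim\theta^{1-d}$ for each $\eta$. In general, $b$ is a sum of $O((\theta N^{1/2})^{d-1})$ bumps of that smallest size.

\subsubsection*{Estimates on light cones}
Fix a vertex $(y,\tau)\in\R^{d+1}$. The points of its light cone with times in $T$ are
\[
z(t,\omega)=(y-(t-\tau)\omega,\,t),\qquad t\in T,\ \omega\in\Sph .
\]
We put on them the measure $\nu=\nu_{y,\tau}$ defined by
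\[
\int h\,d\nu=\sum_{t\in T}|t-\tau|^{d-1}\int_{\Sph}h(z(t,\omega))\,d\omega .
\]

At the point $z(t,\omega)$ we split the frequencies according to their angle with $\omega$. Let $\theta$ run over those numbers $2^kN^{-1/2}$, $k\ge0$, which are less than $4$. Set
\[
b_{\theta,\omega}(\eta)=
\begin{cases}
\varphi(|\eta-\omega|/\theta),&\theta=N^{-1/2},\\
\beta(|\eta-\omega|/\theta),&\theta>N^{-1/2}.
\end{cases}
\]
These are $\theta$-bumps, and $\sum_\theta b_{\theta,\omega}=1$ on $\Sph$. Hence $Ug=\sum_\theta S_\theta g$ on the cone, where, for $(x,t)=z(t,\omega)$,
\[
S_\theta g(x,t)=(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|)}b_{\theta,\omega}(\xi/|\xi|)\beta(|\xi|)\widehat g(\xi)\,d\xi .
\]

\begin{lem}\label{flux}
Uniformly in the vertex,
\[
\|S_\theta g\|_{L^\infty(\nu)}\lesssim(\theta^2N)^\kappa\|g\|_\infty,\qquad
\|S_\theta g\|_{L^2(\nu)}^2\lesssim\cA\,\theta^{-2\alpha}\|g\|_2^2 .
\]
\end{lem}

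\begin{proof}
The first bound follows from \eqref{L1}. For the second, we apply Schur's test to $S_\theta S_\theta^*$. Its kernel at $z=z(t,\omega)$, $z'=z(t',\omega')$ is $K_b(z-z')$, where $b=b_{\theta,\omega}b_{\theta,\omega'}$.

Let $\eta\in\supp b$, and write
\[
s=t-\tau,\qquad s'=t'-\tau,\qquad u=\eta-\omega,\qquad u'=\eta-\omega' .
\]
Since $u\cdot\eta=|u|^2/2$ and $u'\cdot\eta=|u'|^2/2$, the vector \eqref{VD} associated with $z-z'$ satisfies
\[
V=su-s'u',\qquad 2V\cdot\eta=s|u|^2-s'|u'|^2 .
\]

We claim that $\theta^2|t-t'|\lesssim D$. For $\theta=N^{-1/2}$ this is clear, as $|t-t'|\le N$. For the other values of $\theta$ we have $|u|\sim|u'|\sim\theta$. We may assume $t\ne t'$ and, by symmetry, $|s|\ge|s'|$. The claim then follows on dividing the identity
\[
s(s-s')|u|^2=V\cdot(su+s'u')-2s'\,V\cdot\eta
\]
by $s$.

Next, $s'(\omega'-\omega)=V-(s-s')u$ and $|u|\le2\theta$. Together with the claim, this gives $\theta|s'||\omega-\omega'|\lesssim D$. The claim also allows us to use Lemma \ref{kernel}, which yields
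\[
|K_b(z-z')|\lesssim\theta^{d-1}(1+\theta^2|t-t'|)^{-2}(1+\theta|s'||\omega-\omega'|)^{-d}.
\]
Integrating against $|s'|^{d-1}d\omega'$ and summing over $t'$, we find
\[
\int|K_b(z-z')|\,d\nu(z')\lesssim\sum_{t'\in T}(1+\theta^2|t-t'|)^{-2}\lesssim\cA\,\theta^{-2\alpha}.
\]
The last step is \eqref{count}, applied to intervals of length $16\theta^{-2}\ge1$. Since the kernel is Hermitian, Schur's test completes the proof.
\end{proof}

Now let $g$ and $\lambda$ be as in Proposition \ref{level}, and put
\[
X=\{(x,t)\in\R^d\times T:|Ug(x,t)|>\lambda\},\qquad B=N^\alpha\lambda^{-2-\alpha/\kappa}\|g\|_2^2 .
\]

\begin{lem}\label{cone}
For every vertex $(y,\tau)$ we have $\nu_{y,\tau}(X)\lesssim\cA B$.
\end{lem}

\begin{proof}
Define $\theta_0$ by $(\theta_0^2N)^\kappa=c\lambda$, with $c>0$ a small constant. Since $|g|\le1$, the first bound in Lemma \ref{flux} gives $\sum_{\theta\le\theta_0}|S_\theta g|\le\lambda/2$; this sum may be empty. By Chebyshev's inequality and the second bound,
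\[
\nu(X)\le4\lambda^{-2}\Big(\sum_{\theta>\theta_0}\|S_\theta g\|_{L^2(\nu)}\Big)^2\lesssim\cA\,\lambda^{-2}\theta_0^{-2\alpha}\|g\|_2^2\sim\cA B .\qedhere
\]
\end{proof}

\subsubsection*{The $TT^*$ argument}
As $T$ is finite, $Ug\in L^2(\mu)$ and $\mu(X)<\infty$. We may assume $\mu(X)>0$. Then $\lambda\lesssim\|g\|_2$ by the Cauchy--Schwarz inequality, and $\lambda\lesssim N^\kappa$ by \eqref{L1} with $b=1$. Hence $B\gtrsim1$, and therefore
\[
R:=B^{1/(\kappa+\alpha)}\gtrsim1 .
\]
Let $h=Ug/|Ug|$ on $X$ and $h=0$ elsewhere, and write $h_t=h(\cdot,t)$. Then
\begin{equation}\label{TT}
\lambda^2\mu(X)^2\le\Big|\sum_{t\in T}\langle U_tg,h_t\rangle\Big|^2\le\|g\|_2^2\sum_{t,t'\in T}|\langle U_t^*h_t,U_{t'}^*h_{t'}\rangle| .
\end{equation}

By Plancherel's theorem and \eqref{count}, the terms of the last sum with $|t-t'|\le R$ contribute at most a multiple of
\[
\sum_{|t-t'|\le R}\big(\|h_t\|_2^2+\|h_{t'}\|_2^2\big)\lesssim\cA R^\alpha\mu(X).
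\]
By \eqref{disp}, the terms with $|t-t'|>R$ contribute at most a multiple of
\[
R^{-\kappa}\int_X\int_X\big(1+\big||x-x'|-|t-t'|\big|\big)^{-2}\,d\mu(x,t)\,d\mu(x',t').
\]
Fix $(x',t')$. For each $t$, use the polar coordinates $x=x'-(t-\tau)\omega$, where $\tau<t$ if $t>t'$, and $\tau>t$ otherwise. In both cases
\[
\big||x-x'|-|t-t'|\big|=|\tau-t'|,\qquad dx=|t-\tau|^{d-1}\,d\omega\,d\tau .
\]
So, by Lemma \ref{cone}, the inner integral is at most
\[
\int_\R(1+|\tau-t'|)^{-2}\,\nu_{x',\tau}(X)\,d\tau\lesssim\cA B .
\]

Inserting the two contributions in \eqref{TT} and dividing by $\mu(X)$, we arrive at
\[
\lambda^2\mu(X)\lesssim\cA\|g\|_2^2\,(R^\alpha+R^{-\kappa}B)=2\cA\|g\|_2^2B^\gamma .
\]
Since $2+\gamma(2+\alpha/\kappa)=q_*$ by \eqref{identity}, this is the estimate in Proposition \ref{level}. \qed

\section{The local smoothing estimate}\label{sec:smoothing}

\begin{proof}[Proof of Theorem \ref{smoothing}]
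Take $N=2^j$, $T=NE_j$, and $\cA=\cA^\alpha(E)$, and let $p_*=q_*/(1+\gamma)$. The pairs $(p_*,q_*)$ and $(1,\infty)$ both satisfy \eqref{line}, and \eqref{identity} says that $\alpha\gamma/q_*=\kappa(1-2/p_*)$. Applied to characteristic functions, Proposition \ref{level} is a restricted weak type $(p_*,q_*)$ estimate. Since $q_*>1$, it is equivalent to
\[
\|Ug\|_{L^{q_*,\infty}(\mu)}\lesssim\cA^{1/q_*}N^{\kappa(1-2/p_*)}\|g\|_{p_*,1}.
\]
By \eqref{disp} we also have $\|Ug\|_{L^\infty(\mu)}\lesssim N^{-\kappa}\|g\|_1$. As $p<q$ along the segment joining the two pairs, the Marcinkiewicz theorem for Lorentz spaces \cite[Section 5.3]{BL} gives
\[
\|Ug\|_{L^q(\mu)}\lesssim\cA^{1/q}N^{\kappa(1-2/p)}\|g\|_p
\]
for $q>q_*$ and $p$ as in \eqref{line}.

Finally, $e^{it\sqrt{-\Delta}}P_jf(x)=U_{Nt}g(Nx)$ with $g=f(\cdot/N)$. This change of variables multiplies the bounds by $N^{d/p-d/q}$. Since
\[
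\kappa\Big(1-\frac2p\Big)+\frac dp-\frac dq=\frac{d-1}2+\frac1p-\frac dq ,
\]
both assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHRS} T.~Anderson, K.~Hughes, J.~Roos, and A.~Seeger, \emph{$L^p\to L^q$ bounds for spherical maximal operators}, Math. Z. \textbf{297} (2021), 1057--1074.

\bibitem{BRRS} D.~Beltran, J.~Roos, A.~Rutar, and A.~Seeger, \emph{A fractal local smoothing problem for the wave equation}, arXiv:2501.12805.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{B85} J.~Bourgain, \emph{Estimations de certaines fonctions maximales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 499--502.

\bibitem{B86} J.~Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

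\bibitem{GH} H.~Y.~G\"und\"uz and J.~Hickman, \emph{Bourgain's proof of the circular maximal theorem: an exposition}, arXiv:2609.04471.

\bibitem{L} S.~Lee, \emph{Endpoint estimates for the circular maximal function}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1433--1442.

\bibitem{LRZZ} S.~Lee, L.~Roncal, F.~Zhang, and S.~Zhao, \emph{Endpoint estimates for the fractal circular maximal function and related local smoothing}, arXiv:2506.20390.

\bibitem{LZ} S.~Lee and S.~Zhao, \emph{The strong type endpoint estimate for the local spherical maximal function}, arXiv:2610.27803.

\bibitem{RS} J.~Roos and A.~Seeger, \emph{Spherical maximal functions and fractal dimensions of dilation sets}, Amer. J. Math. \textbf{145} (2023), 1077--1110.

\bibitem{S} W.~Schlag, \emph{A generalization of Bourgain's circular maximal theorem}, J. Amer. Math. Soc. \textbf{10} (1997), 103--122.

\bibitem{SS} W.~Schlag and C.~D.~Sogge, \emph{Local smoothing estimates related to the circular maximal theorem}, Math. Res. Lett. \textbf{4} (1997), 1--15.

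\bibitem{SSS} A.~Seeger, C.~D.~Sogge, and E.~M.~Stein, \emph{Regularity properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem{SWW} A.~Seeger, S.~Wainger, and J.~Wright, \emph{Pointwise convergence of spherical means}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 115--124.

\bibitem{So} C.~D.~Sogge, \emph{Fourier Integrals in Classical Analysis}, Cambridge University Press, 1993.

\bibitem{St} E.~M.~Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{T} T.~Tao, \emph{Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates}, Math. Z. \textbf{238} (2001), 215--268.

\bibitem{To} P.~A.~Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{Wh} R.~Wheeler, \emph{Variation bounds for spherical averages over restricted dilates}, preprint, 2024.

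\bibitem{W} T.~Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. \textbf{153} (2001), 661--698.

\end{thebibliography}

\end{document}
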